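# Robust Resource Allocation Without Independence

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the repeated allocation of one item per round without money. A mechanism is robust if each agent, whatever the others do, can secure a fraction of her *ideal utility*, the value of her favorite rounds up to her fair share. The optimal fraction is known to be $1-1/e$. However, existing guarantees assume that values are independent across agents and that each agent knows her own distribution.

We remove both assumptions at no cost in the constant. Values may be arbitrarily correlated across agents and rounds, and nobody needs to know their law. An agent's benchmark is the ideal utility of her value conditional on what the others know, which is the usual benchmark when values are independent. Our mechanism is a first-price auction in artificial credits that returns its revenue to winners and losers as subsidies. An agent who bids a small multiple of her value times her balance secures, up to a lower-order loss, the optimal fraction $1-\prod_j(1-\alpha_j)$ for fair shares $\alpha_j$.

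We then characterize which concave benchmarks can be guaranteed in any finite environment. They are exactly those that a fully informed planner can meet in one round under every joint distribution. This extends the factor $1-1/e$ to all matroid constraints.

## 1 Introduction

Several research groups share one machine, and in every round a principal decides which group uses it. The groups' needs are private and change over time, and the principal cannot charge money. A good mechanism gives each group the machine when it needs it most, even if the other groups game the rules or collude.

The standard model goes back to Guo, Conitzer and Reeves [GCR09]. There are $n$ agents and $T$ rounds, and each agent's values are i.i.d. and independent of the others' values. Gorokh, Banerjee and Iyer [GBI21b] gave each agent a fair share $\alpha_i$ and compared her utility with her *ideal utility*, the value of her favorite $\alpha_i$-fraction of rounds. They showed that she can secure half of it against arbitrary behavior. The fraction was raised to $2-\sqrt2$ in [LHF+25], and then to $5/8$ by the competitive subsidies of Lin, Fikioris, Banerjee and Tardos [LFBT26], which are our starting point. No mechanism can beat $1-1/e$ in the worst case, and Csóka [Cs25, Cs26] has since attained this bound.

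These guarantees assume nothing about behavior, but they assume a great deal about values. Values must be independent across agents, possibly given a publicly observed state, and each agent must know her own distribution. In practice groups share deadlines and their demands drift.

The assumptions matter. Suppose each round is a peak round with probability $1/3$. Agent 1 has value $1$ with probability $1/n$ in peak rounds, and value $0$ otherwise. In the mechanism of [LFBT26] with equal shares, opponents who recognize peak rounds can all afford to request in every one of them. Agent 1 then wins only about $1/n$ of the rounds she values, although nobody can predict which peak rounds those are. We ask what can be guaranteed with no assumption on either behavior or values.

### 1.1 Our Results

Our main result is that the optimal factor needs none of these assumptions. We allow an arbitrary and unknown joint law for all values in all rounds. Agent $i$'s benchmark in round $t$ is her *conditional ideal utility* $v_i^*[t]$. This is the ideal utility of the distribution of her value given the past and everything the other agents know. In Section 3 we give a mechanism in which, for any $\epsilon\in(0,1)$, she can guarantee

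$$
\mathbb E\sum_{t=1}^T U_i[t]\ \ge\ (1-\epsilon)\,\lambda^*\,\mathbb E\sum_{t=1}^T v_i^*[t]-\frac{\ln(1/\alpha_i)}{\epsilon},
\qquad \lambda^*=1-\prod_{j}(1-\alpha_j)\ge 1-\frac1e,
$$

for every $T$. Her strategy is to bid $\epsilon$ times her value times her current balance. Neither the mechanism nor the strategy uses a distribution or the horizon. In the example above, agent 1 wins about a $\lambda^*$ fraction of the rounds she values. Section 4 shows that the constant is optimal for every vector of shares, and that with equal shares no guarantee can exceed the benchmark.

In Section 5 we let agents also submit forecasts. An agent whose forecast is right gets Csóka's *fair floor* of her conditional distribution, which recovers the strongest known benchmark in the standard model. An agent who declines to forecast still gets the factor $1-1/e$.

Section 6 treats arbitrary finite environments. A profile of concave benchmarks can be guaranteed online, against collusion and without priors, if and only if a fully informed planner can meet it in one round under every joint distribution. We deduce that every online contention resolution scheme yields a robust mechanism with the same factor. In contrast, the fair floor does not survive correlation: without forecasts, at most a $0.92$ fraction of it can be guaranteed.

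The main proof has two ingredients. The first is a telescoping identity that splits the highest bid into subsidies. Each subsidy is proportional to a price-taker's payoff, at a price set by the other agents. The second is a growth argument. An agent who bids in proportion to her balance and falls behind her benchmark becomes exponentially rich, which is impossible because credits are conserved.

We do not claim that this strategy is an equilibrium in general, although every equilibrium inherits its guarantee. We also do not claim that the additive loss is optimal, or that the general mechanism of Section 6 is computationally efficient.

### 1.2 Related work

Early work implements near-efficient outcomes at equilibrium when the principal knows the distributions [JS07, GCR09, GBI21a]. Robust guarantees are developed in [GBI21b, BFT23, FBT25, LHF+25, LBFT26, LFBT26]. Among these, [FBT25] allows correlation over time but not across agents. We take from [LFBT26] the idea of letting payments depend on the competition. Our subsidies differ in that losers receive them too.

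The closest results are Csóka's. In [Cs25] he lifts jointly feasible utility targets to robust guarantees, building on the guaranteed utility mechanism of [CLRT24]. In [Cs26] he attains the fair floor in a repeated first-price auction. Lin et al. [LOF+26] obtain optimal robustness when jobs can wait in queues. All three use independence across agents and an agent's knowledge of her own distribution. Theorem 6.1 is a counterpart of Csóka's lifting theorem without these assumptions.

In some settings those papers prove more than we do. For independent Markov chains with known laws, [Cs25] guarantees the fair floor of the *unconditioned* per-round distribution, which can exceed our benchmark. For sufficiently regular i.i.d. values, [Cs26] has only logarithmic loss. We do not treat queues or multi-round demands.

Redistribution of credits is the basis of karma mechanisms [EBC+22], where bids linear in value have been studied under uniform redistribution [BEJ+24]. Online fair division with adversarial values, as in [BKPP18], concerns envy and proportionality. The proportional share can be $n$ times smaller than the ideal utility.

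Several of our tools are classical. Proportional betting is due to Kelly [Kel56]. Our growth lemma is the standard multiplicative-weights analysis [CMS07], used in the manner of Blackwell approachability [Bla56]. Splitting value into price and surplus is familiar from prophet inequalities [EHKS18], and our averaged subsidies resemble Gairing's rule for covering games [Gai09]. Equalizing the factor across agents is fair contention resolution [FV06]. Dughmi [Dug20] studies contention resolution for known correlated distributions, without incentives.

## 2 Preliminaries

There are $n\ge2$ agents with fair shares $\alpha_i>0$ summing to $1$. In round $t$, agent $i$ learns a value $V_i[t]\in[0,1]$, the agents send sealed bids, and the principal allocates one item. Agent $i$'s utility $U_i[t]$ is $V_i[t]$ if she receives the item and $0$ otherwise. We assume nothing about the joint law of the values.

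For a distribution $\mathcal F$ on $[0,1]$, write $q_{\mathcal F}(v)=\Pr_{V\sim\mathcal F}(V>v)$.

**Definition 2.1 (Ideal utility [GBI21b]).** The ideal utility $v^*(\alpha,\mathcal F)$ is the maximum of $\mathbb E[V\rho(V)]$ over measurable $\rho:[0,1]\to[0,1]$ with $\mathbb E[\rho(V)]\le\alpha$, where $V\sim\mathcal F$.

**Fact 2.1.** We have
$$
v^*(\alpha,\mathcal F)=\int_0^1\min\{\alpha,q_{\mathcal F}(v)\}\,dv=\min_{p\in[0,1]}\mathbb E\big[(V-p)^++\alpha p\big].
$$
In particular, $v^*$ is concave in $\mathcal F$.

*Proof.* For any feasible $\rho$ and any $p\in[0,1]$,
$$
\mathbb E[V\rho(V)]=\int_0^1\mathbb E[\rho(V)\mathbf 1_{V>v}]\,dv\le\int_0^1\min\{\alpha,q_{\mathcal F}(v)\}\,dv\le\alpha p+\int_p^1q_{\mathcal F}(v)\,dv .
$$
The last integral equals $\mathbb E(V-p)^+$. Both inequalities are tight when $\rho$ selects the top $\alpha$-quantile, randomizing at the cutoff, and $p$ is that cutoff. ∎

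Fix an agent $i$. Let $\mathcal G_1\subseteq\mathcal G_2\subseteq\cdots$ be any $\sigma$-algebras such that $\mathcal G_t$ determines everything that happened before round $t$ and the round-$t$ messages of the other agents. The principal's round-$t$ coins are independent of the pair $(\mathcal G_t,V_i[t])$. Our guarantees hold for every such choice of $(\mathcal G_t)$.

**Definition 2.2 (Conditional ideal utility).** Let $\mathcal F_i[t]$ be the law of $V_i[t]$ given $\mathcal G_t$. Agent $i$'s conditional ideal utility is $v_i^*[t]=v^*(\alpha_i,\mathcal F_i[t])$.

Suppose that values and side information are not affected by play. Then $\mathcal F_i[t]$ can be taken to be the law of $V_i[t]$ given all past values and all that the others have observed from nature, including their current values. The benchmark then does not depend on anyone's strategy. Three examples:

- In the standard model, $\mathcal F_i[t]=\mathcal F_i$ and the benchmark is the usual one.
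- Suppose $V_i[t]=Y[t]X_i[t]$, where $Y[t]$ is an arbitrary common shock and $X_i[t]\sim\mathcal F_i$ is fresh private noise. Putting $Y[t]$ in $\mathcal G_t$ gives $v_i^*[t]=Y[t]\,v^*(\alpha_i,\mathcal F_i)$. Nobody has to observe $Y[t]$.
- If $q_{\mathcal F_i[t]}\ge\gamma\, q_{\mathcal F_i}$ for some $\gamma\le1$, as in the hidden Markov model of [FBT25], then $v_i^*[t]\ge\gamma\, v^*(\alpha_i,\mathcal F_i)$.

**Definition 2.3 ($\lambda$-robust).** A strategy of agent $i$ is $\lambda$-robust with loss $L$ if, for every value process, every joint behavior of the other agents and every $T$,
$$
\mathbb E\sum_{t=1}^TU_i[t]\ge\lambda\,\mathbb E\sum_{t=1}^Tv_i^*[t]-L .
$$

## 3 $(1-1/e)$-robustness under Arbitrary Correlation

Our mechanism runs a first-price auction and returns the winning bid to the agents. The subsidies are based on the following identity.

**Lemma 3.1.** Put the agents in any order, and let $b_i\ge0$ and $\beta_i\in[0,1]$ be arbitrary. Let $m_i$ be the largest $b_j$ among the agents before $i$, or $0$ if there are none. Let $c_i=\prod_{j\text{ after }i}(1-\beta_j)$. Then
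$$
\sum_i c_i\big((b_i-m_i)^++\beta_im_i\big)=\max_i b_i .
$$

*Proof.* Number the agents $1,\dots,n$ in order. Put $m_{n+1}=\max_ib_i$ and $c_0=(1-\beta_1)c_1$. Then $(b_i-m_i)^+=m_{i+1}-m_i$ and $(1-\beta_i)c_i=c_{i-1}$. So the $i$-th term is $c_im_{i+1}-c_{i-1}m_i$, and the sum is $c_nm_{n+1}-c_0m_1=m_{n+1}$. ∎

We use $\beta_i=\alpha_i$ and a random order that treats all agents equally well.

**Lemma 3.2.** There is a random order under which $\mathbb E\prod_{j\text{ after }i}(1-\alpha_j)=\lambda^*$ for every $i$. It can be sampled with $O(n^2)$ arithmetic operations.

We call this the *balanced order* and construct it in Appendix A. With equal shares it is the uniformly random order.

> **Mechanism 1: Subsidized First-Price Mechanism.**
> Give each agent a balance $B_i[1]=\alpha_i$. In each round $t$:
> 1. Each agent submits a bid $b_i\in[0,B_i[t]]$.
> 2. A highest bidder receives the item and pays her bid.
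> 3. Draw a fresh balanced order. Let $m_i$ be the largest bid before $i$, or $0$ if $i$ is first, and let $c_i=\prod_{j\text{ after }i}(1-\alpha_j)$.
> 4. Every agent $i$ receives the subsidy $s_i=c_i\big((b_i-m_i)^++\alpha_im_i\big)$.

By Lemma 3.1, the balances are always nonnegative and sum to $1$.

**Definition 3.1 ($\epsilon$-proportional strategy).** Agent $i$ follows the $\epsilon$-proportional strategy if she bids $\epsilon\,B_i[t]\,V_i[t]$ in every round $t$.

**Theorem 3.3.** In Mechanism 1, for every $\epsilon\in(0,1)$, the $\epsilon$-proportional strategy is $(1-\epsilon)\lambda^*$-robust with loss $\ln(1/\alpha_i)/\epsilon$. Moreover, for every $\delta\in(0,1)$, with probability at least $1-\delta$, simultaneously for all $T$,
$$
\sum_{t=1}^TU_i[t]\ge(1-2\epsilon)\,\lambda^*\sum_{t=1}^Tv_i^*[t]-\frac1\epsilon\ln\frac1{\alpha_i\delta}.
$$

We always have $v_i^*[t]\le\alpha_i$. So if $\alpha_iT>\ln(1/\alpha_i)$, the choice $\epsilon=\sqrt{\ln(1/\alpha_i)/(\alpha_iT)}$ gives the full factor $\lambda^*$ at horizon $T$, with loss $2\sqrt{\alpha_iT\ln(1/\alpha_i)}$.

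The full proof is in Appendix A. Here is the idea.

*Proof sketch.* Let $\kappa=\epsilon B_i[t]$. The agent's payment is exactly $\kappa U_i[t]$. Her subsidy is $\kappa g[t]$, where
$$
g[t]=c_i\big((V_i[t]-p)^++\alpha_ip\big),\qquad p=m_i/\kappa .
$$
The price $p$ is determined by $\mathcal G_t$ and the order. By Fact 2.1, whatever $p$ is, the factor multiplying $c_i$ has conditional expectation at least $v_i^*[t]$. Thus $g[t]$ averages at least $\lambda^*v_i^*[t]$.

Her balance is multiplied by $1+\epsilon(g[t]-U_i[t])$ in each round. It starts at $\alpha_i$ and never exceeds $1$. Taking logarithms shows that $\sum_tU_i[t]$ cannot fall far below $\sum_tg[t]$. ∎

## 4 Upper Bounds on Robustness

The next proposition shows that the constant and the benchmark are both the right ones. Part (a) is the known bound of [LBFT26]. Both parts hold even if the principal sees all values in advance.

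**Proposition 4.1.**

(a) If the $V_j[t]\sim\mathrm{Bernoulli}(\alpha_j)$ are independent, then some agent's expected utility is at most $\lambda^*\sum_{t\le T}v_j^*[t]$.

(b) Let the shares be equal, and let $\mathcal F[1],\dots,\mathcal F[T]$ be any random sequence of distributions. Given the sequence, draw all values independently with $V_j[t]\sim\mathcal F[t]$. Then some agent's expected utility is at most $\mathbb E\sum_tv^*(1/n,\mathcal F[t])$.

*Proof.* In (a), $v_j^*[t]=\alpha_j$, so the benchmarks sum to $T$. The expected number of rounds in which somebody has positive value is $\lambda^*T$.

In (b), given the sequence, the expected total utility in round $t$ is at most
$$
\mathbb E\max_jV_j[t]=\int_0^1\big(1-(1-q_{\mathcal F[t]}(v))^n\big)\,dv\le\int_0^1\min\{1,nq_{\mathcal F[t]}(v)\}\,dv=n\,v^*(1/n,\mathcal F[t]).\qquad∎
$$

In (b), if the sequence is announced, every agent's conditional distribution is $\mathcal F[t]$. So no guarantee stated in terms of an agent's conditional distributions can exceed the conditional ideal utility, on any sequence. In particular the conditioning cannot be dropped. If all agents share a single $\mathrm{Bernoulli}(1/n)$ value in each round, one of them gets at most $1/n$ of her unconditional ideal utility.

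The same calculation bounds the price of anarchy. In the setting of (b), whether or not the sequence is observed, any agent can deviate to a proportional strategy. Hence every equilibrium of Mechanism 1 obtains a $\lambda^*$ fraction of the optimal welfare, up to an additive $2\sqrt{nT\ln n}$.

## 5 Fair Floors from Forecasts

An agent who knows her conditional distribution can hope for more. Put
$$
h_\alpha(q)=\alpha\big(1-(1-q)^{1/\alpha}\big),\qquad \varphi(\alpha,\mathcal F)=\int_0^1h_\alpha(q_{\mathcal F}(v))\,dv .
$$
This is the *fair floor* of [Cs25], written in terms of tail probabilities. For $\alpha=1/n$ it is $1/n$ times the expected maximum of $n$ independent draws from $\mathcal F$. By the proof of Proposition 4.1(b), it is then the largest possible guarantee for every $\mathcal F$.

We apply Lemma 3.1 separately at each bid level and let each agent choose her own $\beta_i$. The order is adapted from Csóka's weighted-rank rule.

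> **Mechanism 2: Subsidized First-Price Mechanism with Forecasts.**
> Balances, bids, allocation and payment are as in Mechanism 1. Each agent also submits a measurable function $\beta_i:[0,1]\to[0,1]$. The principal draws independent uniform $\xi_j\in[0,1]$. For each level $x\in[0,1]$:
> 1. Order the agents by increasing score $(1-\beta_j(x)\xi_j)^{1/\alpha_j}$, breaking ties by index.
> 2. Let $s_i(x)$ be agent $i$'s term in Lemma 3.1 for this order, the numbers $\beta_j(x)$ and the bids $\mathbf 1_{b_j>x}$.
>
> Agent $i$ receives the subsidy $\int_0^1s_i(x)\,dx$.

The subsidies sum to $\int_0^1\max_j\mathbf 1_{b_j>x}\,dx=\max_jb_j$, so credits are again conserved.

A *forecast* is a function $\hat q_t:[0,1]\to[0,1]$ determined by $\mathcal G_t$. It is the agent's guess for $q_t=q_{\mathcal F_i[t]}$. In the $\epsilon$-proportional strategy with forecasts, she sets $\kappa=\epsilon B_i[t]$ and bids $\kappa V_i[t]$. She submits $\beta_i(x)=\hat q_t(x/\kappa)$ for $x<\kappa$ and $\beta_i(x)=0$ otherwise.

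**Theorem 5.1.** In Mechanism 2, for every value process and every behavior of the other agents, this strategy guarantees
$$
\mathbb E\sum_{t=1}^TU_i[t]\ge(1-\epsilon)\,\mathbb E\sum_{t=1}^Tf[t]-\frac{\ln(1/\alpha_i)}\epsilon,
\qquad
f[t]=\int_0^1\frac{h_{\alpha_i}(\hat q_t(v))}{\hat q_t(v)}\min\{q_t(v),\hat q_t(v)\}\,dv,
$$
where $h_\alpha(0)/0=1$. In particular:

1. For every forecast, $f[t]\ge\varphi(\alpha_i,\mathcal F_i[t])-\int_0^1|q_t(v)-\hat q_t(v)|\,dv$.
2. For $\hat q_t\equiv\alpha_i$, $f[t]=\big(1-(1-\alpha_i)^{1/\alpha_i}\big)v_i^*[t]\ge(1-1/e)\,v_i^*[t]$.
3. For $\hat q_t\equiv1$, $f[t]$ is the proportional share $\alpha_i\,\mathbb E[V_i[t]\mid\mathcal G_t]$.

The proof is in Appendix B. Each agent picks her own guarantee, regardless of what the others pick.

**Remark.** In the setting of Proposition 4.1(b), suppose the agents observe $\mathcal F[t]$ but the principal does not. Correct forecasts guarantee each agent $1/n$ of the optimal welfare, up to $L=2\sqrt{T\ln n/n}$. The others keep this guarantee when one agent deviates, so a deviation gains at most $nL$. These strategies therefore form an approximate equilibrium with asymptotically optimal welfare. This is the guaranteed-utility argument of [CLRT24].

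## 6 Robustness in General Environments

Now let the principal choose an outcome from a finite set $O$ in each round. Agent $i$ has a type $\theta_i[t]$ in a finite set $\Theta_i$, and her utility is $u_i(\theta_i[t],o)\in[0,1]$. Write $\Theta=\prod_i\Theta_i$, and let $\mathcal F_i[t]$ be the law of $\theta_i[t]$ given $\mathcal G_t$.

A *benchmark* for agent $i$ is a function on distributions over $\Theta_i$ of the form
$$
f_i(\mathcal F)=\min_{\psi\in\Psi_i}\mathbb E_{\theta_i\sim\mathcal F}[\psi(\theta_i)],
$$
where $\Psi_i\subseteq[0,1]^{\Theta_i}$ is nonempty, compact and convex. Every concave Lipschitz function has this form after a common affine rescaling of the function and the utilities. By Fact 2.1, so does $\lambda\, v^*(\alpha_i,\cdot)$ for $\lambda\le1$: take the convex hull of the functions $v\mapsto\lambda((v-p)^++\alpha_ip)$ for $p\in[0,1]$.

For a distribution $\mu$ on $\Theta$, put
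$$
\bar f_i(\mu)=\mathbb E_{\theta\sim\mu}\,f_i\big(\mu(\cdot\mid\theta_{-i})\big).
$$

**Definition 6.1 (Feasible benchmarks).** The benchmarks $(f_i)$ are *feasible* if for every $\mu$ there is a randomized rule $x$ from $\Theta$ to $O$ with $\mathbb E_\mu[u_i(\theta_i,x(\theta))]\ge\bar f_i(\mu)$ for all $i$.

This condition concerns a single round and a planner who knows both $\mu$ and $\theta$.

**Theorem 6.1.**

(a) If the benchmarks are feasible, then for every $\epsilon\in(0,1)$ there is a mechanism without money in which truthful reporting guarantees each agent
$$
\mathbb E\sum_{t=1}^TU_i[t]\ge(1-\epsilon)\,\mathbb E\sum_{t=1}^Tf_i(\mathcal F_i[t])-\frac{\ln n}\epsilon
$$
for every type process, every behavior of the other agents and every $T$.

(b) If they are not feasible, then there are $\mu$ and $\eta>0$ with the following property. When the profiles $\theta[t]$ are i.i.d. from $\mu$, every method of choosing outcomes leaves some agent with expected utility at most $T(\bar f_i(\mu)-\eta)$.

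In (b), $\bar f_i(\mu)$ is exactly the expected per-round benchmark when the others know their own types. The two parts therefore match.

*Proof sketch.* For each vector $w$ of balances, the minimax theorem turns feasibility into subsidies that play the role of Lemma 3.1. The growth argument of Section 3 then applies unchanged. Part (b) follows by averaging over rounds. The details are in Appendix C. ∎

We apply this to general capacity constraints. The principal may serve any set in a downward-closed family $\mathcal I\subseteq2^{[n]}$. An agent's type is her value for being served, and the shares $\alpha_i\in(0,1]$ need not sum to $1$.

An *online contention resolution scheme* for $\alpha$ first draws a seed, which fixes an order of the agents. It then sees independent indicators $Z_j\sim\mathrm{Bernoulli}(\alpha_j)$ in that order. It irrevocably selects some of the agents with $Z_j=1$, keeping the selected set in $\mathcal I$. It is *$\lambda$-selectable* if $\Pr(j\text{ is selected}\mid Z_j=1)\ge\lambda$ for every $j$.

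**Theorem 6.2.** If a $\lambda$-selectable online contention resolution scheme for $\alpha$ exists, then the benchmarks $\lambda\, v^*(\alpha_i,\cdot)$ are feasible for all finite sets of values in $[0,1]$.

The scheme is designed for independent inputs. The proof, in Appendix C, creates this independence by revealing the values in the *reverse* of the scheme's order.

Lee and Singla [LS18] prove that every matroid, and every $\alpha$ in its polytope, admits a $(1-1/e)$-selectable scheme with uniformly random order. By Theorems 6.1 and 6.2, for every matroid and every such $\alpha$, truthful reporting can be made $(1-\epsilon)(1-1/e)$-robust with loss $\ln n/\epsilon$ under arbitrary correlation. Values in $[0,1]$ can be rounded down to multiples of $1/K$, which lowers the benchmark by at most $\alpha_i/K$ per round. The loss in Theorem 6.1 does not depend on $K$.

Finally, we show that the fair floor behaves differently from the ideal utility.

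**Proposition 6.3.** Consider one item and equal shares. If the benchmarks $\lambda\,\varphi(1/n,\cdot)$ are feasible, then $\lambda\le\frac{3}{2(1+\lambda^*)}<0.92$.

The proof is in Appendix C. The proposition is consistent with Theorem 5.1, because in the example a correct forecast would require seeing the other agents' current values.

## References

- [BEJ+24] D. Berriaud, E. Elokda, D. Jalota, E. Frazzoli, M. Pavone, F. Dörfler. To spend or to gain: online learning in repeated karma auctions. arXiv:2403.04057.
- [BFT23] S. Banerjee, G. Fikioris, É. Tardos. Robust pseudo-markets for reusable public resources. EC 2023.
- [BKPP18] G. Benadè, A. Kazachkov, A. Procaccia, C.-A. Psomas. How to make envy vanish over time. EC 2018.
- [Bla56] D. Blackwell. An analog of the minimax theorem for vector payoffs. Pacific J. Math., 1956.
- [CLRT24] E. Csóka, H. Liu, A. Rodivilov, A. Teytelboym. A collusion-proof efficient dynamic mechanism. Working paper, 2024.
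- [CMS07] N. Cesa-Bianchi, Y. Mansour, G. Stoltz. Improved second-order bounds for prediction with expert advice. Machine Learning, 2007.
- [Cs25] E. Csóka. Prior-free collusion-proof dynamic mechanisms. arXiv:2511.15727.
- [Cs26] E. Csóka. A 1.283 price-of-anarchy bound for the repeated virtual first-price auction. arXiv:2609.05499.
- [Dug20] S. Dughmi. The outer limits of contention resolution on matroids and connections to the secretary problem. ICALP 2020.
- [EBC+22] E. Elokda, S. Bolognani, A. Censi, F. Dörfler, E. Frazzoli. A self-contained karma economy for the dynamic allocation of common resources. arXiv:2207.00495.
- [EHKS18] S. Ehsani, M. Hajiaghayi, T. Kesselheim, S. Singla. Prophet secretary for combinatorial auctions and matroids. SODA 2018.
- [FBT25] G. Fikioris, S. Banerjee, É. Tardos. Beyond worst-case online allocation via dynamic max-min fairness. EC 2025.
- [FV06] U. Feige, J. Vondrák. Approximation algorithms for allocation problems: improving the factor of $1-1/e$. FOCS 2006.
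- [Gai09] M. Gairing. Covering games: approximation through non-cooperation. WINE 2009.
- [GBI21a] A. Gorokh, S. Banerjee, K. Iyer. From monetary to nonmonetary mechanism design via artificial currencies. Math. Oper. Res., 2021.
- [GBI21b] A. Gorokh, S. Banerjee, K. Iyer. The remarkable robustness of the repeated Fisher market. EC 2021.
- [GCR09] M. Guo, V. Conitzer, D. Reeves. Competitive repeated allocation without payments. WINE 2009.
- [JS07] M. Jackson, H. Sonnenschein. Overcoming incentive constraints by linking decisions. Econometrica, 2007.
- [Kel56] J. L. Kelly. A new interpretation of information rate. Bell System Technical Journal, 1956.
- [LBFT26] D. X. Lin, S. Banerjee, G. Fikioris, É. Tardos. Robust equilibria in shared resource allocation via strengthening Border's theorem. SODA 2026.
- [LFBT26] D. X. Lin, G. Fikioris, S. Banerjee, É. Tardos. Robust resource allocation via competitive subsidies. ITCS 2026.
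- [LHF+25] D. X. Lin, D. Hall, G. Fikioris, S. Banerjee, É. Tardos. Online resource sharing: better robust guarantees via randomized strategies. IJCAI 2025.
- [LOF+26] D. X. Lin, C. Onyeze, G. Fikioris, S. Banerjee, É. Tardos. Non-monetary mechanisms for stochastic scheduling via sampled pairwise externality compensation. arXiv:2610.25067.
- [LS18] E. Lee, S. Singla. Optimal online contention resolution schemes via ex-ante prophet inequalities. ESA 2018.

## A Deferred Proofs from Section 3

*Proof of Lemma 3.2.* For a nonempty set $S$ of agents, put
$$
\lambda(S)=\frac{1-\prod_{j\in S}(1-\alpha_j)}{\sum_{j\in S}\alpha_j}\le1 .
$$
We construct, by induction on $|S|$, a random order of $S$ with $\mathbb E[c_i]=\lambda(S)$ for all $i\in S$. Here $c_i$ is the product of $1-\alpha_j$ over the members of $S$ after $i$.

If $|S|=1$, both sides equal $1$. Otherwise put $d_k=(1-\alpha_k)\lambda(S\setminus\{k\})<1$. Place $k$ last with probability $\pi_k$ proportional to $1/(1-d_k)$, and order the rest recursively. Then
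$$
\mathbb E[c_i]=\pi_i+\sum_{k\ne i}\pi_kd_k=\pi_i(1-d_i)+\sum_{k\in S}\pi_kd_k,
$$
which does not depend on $i$. In every order, $\sum_{i\in S}\alpha_ic_i$ telescopes to $1-\prod_{j\in S}(1-\alpha_j)$. So the common value is $\lambda(S)$.

Take $S=[n]$, for which $\lambda(S)=\lambda^*$. Each of the $n$ placements takes $O(n)$ operations. ∎

The next lemma is deterministic, and it is used for all three mechanisms.

**Lemma A.1.** Let $\epsilon\in(0,1)$ and $g[t],U[t]\in[0,1]$. Suppose that $B[1]>0$ and that for all $t$,
$$
1\ge B[t+1]\ge B[t]\big(1+\epsilon(g[t]-U[t])\big).
$$
Then for every $T$,
$$
\ln\frac1{1-\epsilon}\sum_{t=1}^TU[t]\ \ge\ \ln(1+\epsilon)\sum_{t=1}^Tg[t]-\ln\frac1{B[1]},\tag{1}
$$
and consequently
$$
\sum_{t=1}^TU[t]\ \ge\ (1-\epsilon)\sum_{t=1}^Tg[t]-\frac1\epsilon\ln\frac1{B[1]}.\tag{2}
$$

*Proof.* The function
$$
(g,U)\mapsto\ln(1+\epsilon(g-U))-g\ln(1+\epsilon)-U\ln(1-\epsilon)
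$$
is concave on $[0,1]^2$. It vanishes at three corners and equals $-\ln(1-\epsilon^2)>0$ at $(1,1)$, so it is nonnegative. Therefore
$$
0\ge\ln B[T+1]\ge\ln B[1]+\ln(1+\epsilon)\sum_tg[t]+\ln(1-\epsilon)\sum_tU[t],
$$
which is (1).

For (2), divide by $\ln\frac1{1-\epsilon}\ge\epsilon$ and use $\ln(1+\epsilon)+(1-\epsilon)\ln(1-\epsilon)\ge0$. This last expression vanishes at $\epsilon=0$, and its derivative is $\ln\frac1{1-\epsilon}-\frac\epsilon{1+\epsilon}\ge0$. ∎

*Proof of Theorem 3.3.* The strategy is legal because $\epsilon V_i[t]<1$. It keeps $B_i[t+1]\ge(1-\epsilon)B_i[t]>0$. Fix a round $t$ and define
$$
\kappa=\epsilon B_i[t],\qquad p=\min\{1,m_i/\kappa\},\qquad g[t]=c_i\big((V_i[t]-p)^++\alpha_ip\big).
$$
Since $(V_i[t]-p)^+\le1-p$, we have $g[t]\in[0,1]$.

The subsidy satisfies $s_i\ge\kappa g[t]$. If $m_i\le\kappa$, the two sides are equal. If $m_i>\kappa$, then $s_i=c_i\alpha_im_i\ge\kappa c_i\alpha_i=\kappa g[t]$.

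The agent pays $\kappa V_i[t]$ if she wins and nothing otherwise, so her payment is $\kappa U_i[t]$. Hence
$$
1\ge B_i[t+1]\ge B_i[t]\big(1+\epsilon(g[t]-U_i[t])\big),
$$
and Lemma A.1 applies on every sample path, with $B[1]=\alpha_i$.

Let $\sigma$ be the round-$t$ order. Both $c_i$ and $p$ are determined by $\mathcal G_t$ and $\sigma$. Given these, $V_i[t]$ has law $\mathcal F_i[t]$. By Fact 2.1, $\mathbb E[g[t]\mid\mathcal G_t,\sigma]\ge c_i\,v_i^*[t]$. Since $\sigma$ is independent of $\mathcal G_t$, Lemma 3.2 gives
$$
\mathbb E\big[g[t]\mid\mathcal G_t\big]\ge\lambda^*v_i^*[t].\tag{3}
$$
Taking expectations in (2) proves the first claim.

For the second claim, put $a=\epsilon/(1+\epsilon)$. By convexity, $(1+\epsilon)^{-g}\le1-ag$ for $g\in[0,1]$. So (3) gives
$$
\mathbb E\big[(1+\epsilon)^{-g[t]}\mid\mathcal G_t\big]\le e^{-a\lambda^*v_i^*[t]}.
$$
As $g[t]$ is $\mathcal G_{t+1}$-measurable, the process $\prod_{t\le T}(1+\epsilon)^{-g[t]}e^{a\lambda^*v_i^*[t]}$ is a nonnegative supermartingale starting at $1$. By Ville's inequality, with probability at least $1-\delta$ it never reaches $1/\delta$. On that event, for all $T$,
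$$
\ln(1+\epsilon)\sum_{t\le T}g[t]\ge a\lambda^*\sum_{t\le T}v_i^*[t]-\ln\frac1\delta .
$$
Substitute this in (1) and use $\epsilon\le\ln\frac1{1-\epsilon}\le\frac\epsilon{1-\epsilon}$. This gives
$$
\sum_{t\le T}U_i[t]\ge\frac{1-\epsilon}{1+\epsilon}\,\lambda^*\sum_{t\le T}v_i^*[t]-\frac1\epsilon\ln\frac1{\alpha_i\delta}.
$$
The claim follows from $\frac{1-\epsilon}{1+\epsilon}\ge1-2\epsilon$. ∎

## B Deferred Proofs from Section 5

*Proof of Theorem 5.1.* Fix a round and put $g[t]=\int_0^1s_i(\kappa v)\,dv$. Each $s_i(x)$ lies in $[0,1]$. Hence $g[t]\in[0,1]$, and the subsidy is at least $\int_0^\kappa s_i(x)\,dx=\kappa g[t]$. The payment is again $\kappa U_i[t]$. By Lemma A.1, it suffices to show that $\mathbb E[g[t]\mid\mathcal G_t]\ge f[t]$.

Condition on $\mathcal G_t$ and fix $v\in[0,1)$. Consider the level $x=\kappa v$ and abbreviate $\beta_j=\beta_j(x)$, so that $\beta_i=\hat q_t(v)$. Given the $\xi_j$, the order is fixed, and so are $c_i$ and $m_i\in\{0,1\}$.

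If $m_i=0$, then $s_i(x)=c_i\mathbf 1_{V_i[t]>v}$. If $m_i=1$, then $s_i(x)=c_i\beta_i$. In both cases,
$$
\mathbb E[s_i(x)\mid\mathcal G_t,\xi]\ge c_i\min\{q_t(v),\hat q_t(v)\}.
$$

It remains to bound $\mathbb E[c_i\mid\mathcal G_t]$. Condition also on $\xi_i$, and let $z$ be agent $i$'s score. An agent $k$ can come after $i$ only if her score is at least $z$, that is, only if $\beta_k\xi_k\le1-z^{\alpha_k}$. Hence
$$
\beta_k\Pr(k\text{ is after }i)\le1-z^{\alpha_k}.
$$
These events are independent across $k$, so
$$
\mathbb E[c_i\mid\mathcal G_t,\xi_i]=\prod_{k\ne i}\big(1-\beta_k\Pr(k\text{ is after }i)\big)\ge z^{1-\alpha_i}=(1-\beta_i\xi_i)^{1/\alpha_i-1}.
$$
Integrating over $\xi_i$ gives $\mathbb E[c_i\mid\mathcal G_t]\ge h_{\alpha_i}(\beta_i)/\beta_i$. Integrating over $v$ gives $\mathbb E[g[t]\mid\mathcal G_t]\ge f[t]$.

For item 1, the function $h=h_{\alpha_i}$ is increasing and $1$-Lipschitz, with $h(0)=0$. If $\hat q\le q$, the integrand of $f[t]$ is $h(\hat q)\ge h(q)-(q-\hat q)$. If $\hat q>q$, it is
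$$
h(\hat q)-(\hat q-q)\frac{h(\hat q)}{\hat q}\ge h(q)-(\hat q-q).
$$
Item 2 follows from Fact 2.1. Item 3 follows from $h(1)=\alpha_i$. ∎

## C Deferred Proofs from Section 6

*Proof of Theorem 6.1(a).* Fix $w\in\mathbb R_{>0}^n$ and let $W(\theta)=\max_o\sum_iw_iu_i(\theta_i,o)$. Let $\mathcal K$ be the set of tuples $(\psi_i)$ of functions on $\Theta$ such that $\psi_i(\cdot,\theta_{-i})\in\Psi_i$ for all $i$ and $\theta_{-i}$. This set is compact and convex.

For any $\mu$, we may minimize separately for each $i$ and each $\theta_{-i}$. This gives
$$
\min_{\psi\in\mathcal K}\mathbb E_\mu\sum_iw_i\psi_i(\theta)=\sum_iw_i\bar f_i(\mu)\le\mathbb E_\mu W(\theta),
$$
where the inequality is feasibility. The function $\mathbb E_\mu[\sum_iw_i\psi_i-W]$ is affine in each of $\mu$ and $\psi$. By the minimax theorem, there is $\psi^w\in\mathcal K$ with
$$
\sum_iw_i\psi_i^w(\theta)\le W(\theta)\qquad\text{for every }\theta\in\Theta.\tag{4}
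$$

The mechanism starts with balances $B_i[1]=1/n$. In round $t$ it collects reports $\hat\theta$ and sets $w=B[t]$. It chooses an outcome $o$ that maximizes $\sum_iw_iu_i(\hat\theta_i,o)$, and updates
$$
B_i[t+1]=B_i[t]\Big(1+\epsilon\big(\psi_i^w(\hat\theta)-u_i(\hat\theta_i,o)\big)\Big).
$$
The balances stay positive. By (4) their sum never increases, so each is at most $1$.

For a truthful agent, $u_i(\hat\theta_i,o)=U_i[t]$. Hence Lemma A.1 applies with $g[t]=\psi_i^w(\theta_i[t],\hat\theta_{-i})$. The function $\psi_i^w(\cdot,\hat\theta_{-i})$ is determined by $\mathcal G_t$ and belongs to $\Psi_i$. Therefore $\mathbb E[g[t]\mid\mathcal G_t]\ge f_i(\mathcal F_i[t])$. Taking expectations in (2) finishes the proof. ∎

*Proof of Theorem 6.1(b).* Let $\mu$ violate feasibility. The randomized rules form a compact set. On this set the function
$$
x\mapsto\max_i\big(\bar f_i(\mu)-\mathbb E_\mu[u_i(\theta_i,x(\theta))]\big)
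$$
is continuous and positive, so it is at least some $\eta>0$.

Take any method of choosing outcomes over $T$ rounds. For $\theta$ in the support of $\mu$, let $x(\theta)$ be the average over $t$ of the law of the round-$t$ outcome given $\theta[t]=\theta$. Each agent's expected total utility equals $T\,\mathbb E_\mu[u_i(\theta_i,x(\theta))]$, which proves the claim. ∎

*Proof of Theorem 6.2.* Let $V\sim\mu$. Draw the scheme's seed $\omega$ independently of $V$, and number the agents $1,\dots,n$ in the order it fixes.

Let $\mathcal D_j$ be the law of $V_j$ given $V_{j+1},\dots,V_n$. Set $Z_j=1$ if $V_j$ is in the top $\alpha_j$-quantile of $\mathcal D_j$. At the cutoff, use a fresh coin so that this has conditional probability exactly $\alpha_j$. Run the scheme on $Z_1,\dots,Z_n$ and serve the selected agents.

Let $\mathcal H_j$ be generated by $\omega$ and the pairs $(V_k,Z_k)$ for $k\ge j$. Given $\mathcal H_{j+1}$, the value $V_j$ has law $\mathcal D_j$. Therefore
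$$
\Pr(Z_j=1\mid\mathcal H_{j+1})=\alpha_j,\qquad\mathbb E[V_jZ_j\mid\mathcal H_{j+1}]=v^*(\alpha_j,\mathcal D_j).
$$
Apply the first equality for $j=i-1,\dots,1$. It shows that, given $\mathcal H_i$, the indicators $Z_1,\dots,Z_{i-1}$ are independent with means $\alpha_1,\dots,\alpha_{i-1}$.

Let $A_i$ indicate that the scheme would select $i$ if $Z_i=1$. Because the scheme is online, $A_i$ depends only on $\omega$ and $Z_1,\dots,Z_{i-1}$. Thus $\mathbb E[A_i\mid\mathcal H_i]=a_i(\omega)$, where $a_i(\omega)$ is the corresponding probability for independent inputs. It follows that
$$
\mathbb E[V_iZ_iA_i\mid\omega]=a_i(\omega)\,\mathbb E\big[v^*(\alpha_i,\mathcal D_i)\mid\omega\big]\ge a_i(\omega)\,\mathbb E_\mu\,v^*\big(\alpha_i,\mu(\cdot\mid V_{-i})\big).
$$
The inequality is Jensen's: $v^*$ is concave, and $\mathcal D_i$ is an average of the laws $\mu(\cdot\mid V_{-i})$.

For each fixed agent, the last expectation does not depend on $\omega$, and selectability says that $\mathbb E[a_i(\omega)]\ge\lambda$. Averaging over $\omega$ completes the proof. ∎

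*Proof of Proposition 6.3.* Values lie in $\{0,1\}$. For small $\eta>0$, define the law of the set of agents with value $1$ as follows:

- each singleton has probability $\eta/n$;
- each pair has probability $\eta/(n(n-1))$;
- the empty set has the remaining probability $1-3\eta/2$.

The total expected utility of any rule is at most $3\eta/2$.

Fix agent $i$. The event that no other agent has value $1$ has probability $1-O(\eta)$. Given this event, she has value $1$ with probability $\eta/n+O(\eta^2)$. Since $h_{1/n}(q)=q-O(q^2)$, this event contributes $\eta/n-O(\eta^2)$ to her expected fair floor.

The event that exactly one other agent has value $1$ has probability
$$
(n-1)\Big(\frac\eta n+\frac\eta{n(n-1)}\Big)=\eta .
$$
Given which agent that is, agent $i$ has value $1$ with probability exactly $1/n$. This event contributes $\eta\,h_{1/n}(1/n)=\eta\lambda^*/n$.

Summing over the agents, feasibility requires $\lambda\big((1+\lambda^*)\eta-O(\eta^2)\big)\le3\eta/2$. Let $\eta\to0$ and use $\lambda^*>1-1/e$. ∎
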